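\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The density of oriented polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every family of oriented polytopes of unbounded dimension is dense in $(\infty,\infty)$-categories. This includes the oriented orthoplexes, whose density was left open by Gepner and Heine. We also show that a small full subcategory of $(\infty,\infty)$-categories is dense if and only if its retracts include all of Joyal's category $\Theta$.
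\end{abstract}

\maketitle

\section*{Introduction}

Higher categories are often studied by probing them with shapes. One fixes a collection of small higher categories, and records all of the ways in which each of these maps into a given one. The collection is called dense when no information is lost, that is, when the resulting nerve is fully faithful. The basic example is the nerve of an ordinary category, for which the shapes are the finite nonempty ordinals. In higher dimensions the ordinals are replaced by the objects of Joyal's category $\Theta$, the globular pasting diagrams, which are indexed by planar rooted trees. Berger \cite{be} proved that $\Theta$ is dense in strict $\omega$-categories, and its density among weak higher categories is built into Rezk's presentation \cite{re}.

For many constructions, shapes coming from convex geometry are more convenient than globular ones. Simplices, in the form of Street's orientals \cite{str}, are adapted to joins, and cubes are adapted to the Gray tensor product. Kapranov and Voevodsky \cite{kv} proposed treating arbitrary convex polytopes as pasting diagrams. Laplante-Anfossi, Medina-Mardones, and Padrol \cite{lmp} showed that this requires a loop-freeness condition, of the kind found in Steiner's theory of directed chain complexes \cite{st}. We will use the term \emph{oriented polytope} for a convex polytope whose faces have been oriented so that its cellular chain complex satisfies Steiner's conditions. Every oriented polytope generates an $\omega$-category, and we can ask which families of these are dense.

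Two cases are known. Campion \cite{c1}, extending work of Campbell and Maehara in dimension two, proved that the Gray cubes are dense in $(\infty,\infty)$-categories, and he used this to construct the Gray tensor product \cite{c3}. Gepner and Heine \cite{gh} proved that the orientals are dense. They also established a nerve theorem, which presents $(\infty,\infty)$-categories by explicit sheaf conditions on any family of oriented polytopes that is known to be dense. For the third infinite family of regular polytopes, the orthoplexes or cross-polytopes, they constructed orientations and stated the expectation that this family is dense too. Both of the known results are proved by exhibiting each object of $\Theta$ as a retract, using the particular structure of the cubes or the orientals.

The goal of this paper is to show that no particular structure is needed. In Theorem \ref{retract} we prove that \emph{an object of $\Theta$ whose tree has at most $n$ edges is a retract of every oriented polytope of dimension $n$}. It follows that \emph{a family of oriented polytopes is dense if and only if its dimensions are unbounded}. This is Theorem \ref{main}. It settles the case of the orthoplexes, and it removes the density hypothesis from the nerve theorem of \cite{gh}. We also answer the general question, set aside in \cite{gh}, of which small full subcategories are dense. By Theorem \ref{criterion}, they are \emph{exactly those having every object of $\Theta$ as a retract}. Sufficiency here is the principle used in \cite{c1,gh}, while necessity is, to our knowledge, new. Necessity is a homotopical phenomenon, since the three ordinals $[0],[1],[2]$ are already dense in the ordinary category of categories.

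The difficulty with a general polytope is that we have no formulas. It is easy to map an oriented polytope \emph{to} an object $\theta$ of $\Theta$, by slicing it repeatedly. A section of such a map, on the other hand, is a configuration of cells which can be composed in several directions at once, and there is no evident way to build one. We will instead count sections modulo $2$, with suitable weights, over all of the slicings together. The weighted count is the top component of a chain map, and an argument in the style of Sperner's lemma shows that it is nonzero. The weights are modelled on the powers of the Berstein--Schwarz class in group cohomology \cite{bs,dr}.

There are six sections. The first reviews Steiner complexes, and the second constructs their slices. The third describes the factorizations of a cell, and the fourth uses this description to compute the homology of a nerve. That computation is a homological counterpart of the pasting theorems of Campion \cite{c2} and Chanavat \cite{ch}, and it follows their strategy of showing that a composite cell has a contractible space of decompositions. The fifth section carries out the count, and the last contains the results on density.

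\section{Steiner complexes}

Here we fix our conventions and recall what we need from \cite{st}.

\begin{notation}
An $\omega$-category will always be strict. We identify a cell with the identity cells on it, so that a $k$-cell is a cell of dimension at most $k$. The $j$-source and $j$-target of $x$ are written $\delta_j^-x$ and $\delta_j^+x$, and $u*_jv$ is defined when $\delta_j^+u=\delta_j^-v$. We write $X(a,b)$ for a hom-$\omega$-category.
\end{notation}

Given $\omega$-categories $X_1,\ldots,X_m$ with $m\geq0$, let $[m](X_1,\ldots,X_m)$ be the $\omega$-category with objects $0,\ldots,m$ in which the hom from $i$ to $j$ is $X_{i+1}\times\cdots\times X_j$ for $i\leq j$ and is empty for $i>j$. A functor from it to $Y$ consists of objects $a_0,\ldots,a_m$ of $Y$ and functors $X_t\to Y(a_{t-1},a_t)$.

\begin{definition}
The category $\Theta$ is the full subcategory of $\omega$-categories whose objects are generated recursively by the rule $\theta=[m](\theta_1,\ldots,\theta_m)$, the case $m=0$ giving the point. The \emph{size} of $\theta$ is
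\[
|\theta|=\sum_{t=1}^m(1+|\theta_t|),
\]
the number of edges of the corresponding tree.
\end{definition}

For example, both the ordinal $[n]$ and the $n$-dimensional globe have size $n$.

Let $K$ be a nonnegatively graded chain complex of abelian groups, with a chosen finite homogeneous basis and an augmentation $\varepsilon:K_0\to\mathbb Z$. The \emph{terms} of a chain are the basis elements having nonzero coefficient in it, and a chain is \emph{positive} if all of its coefficients are nonnegative. Write $\partial z=\partial^+z-\partial^-z$, where $\partial^+z$ and $\partial^-z$ are positive and have no common term. For a basis element $g$ of dimension $n$, put
\[
\at g_k^\pm=0\quad(k>n),\qquad \at g_n^\pm=g,\qquad
\at g_k^\pm=\partial^\pm\at g_{k+1}^\pm\quad(k<n).
\]
Then $\partial\at g_{k+1}^\pm=\at g_k^+-\at g_k^-$ for all $k$, and $\at g_k^+,\at g_k^-$ have no common term when $k<n$.

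\begin{definition}
We call $K$ a \emph{Steiner complex} if the following hold.
\begin{enumerate}
\item For every basis element $g$, we have $\varepsilon\at g_0^-=\varepsilon\at g_0^+=1$.
\item For each $j$, there is a linear order $<_j$ on the basis elements of dimension at least $j$ such that $e<_jg<_je'$ whenever $\dim g>j$, $e$ is a term of $\at g_j^-$, and $e'$ is a term of $\at g_j^+$.
\end{enumerate}
\end{definition}

These conditions say that the basis is unital and loop-free in the sense of \cite{st}. In particular, strongly loop-free unital bases are included. We regard the orders $<_j$ as having been chosen. Basis elements of dimension $0$ are called \emph{vertices}, and inequalities between vertices refer to $<_0$. A \emph{subcomplex} of a Steiner complex will always be spanned by basis elements. It is again a Steiner complex, with the induced orders.

\begin{definition}
An \emph{oriented polytope} is a convex polytope $P$ with an orientation of each nonempty face such that the augmented cellular chain complex $K(P)$, with the oriented faces as its basis, is a Steiner complex.
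\end{definition}

A Steiner complex $K$ determines an $\omega$-category $\nu K$. A cell $x$ is a table of positive chains $x_k^-,x_k^+\in K_k$ for $k\geq0$, called its \emph{entries}, such that
\[
\partial x_{k+1}^\pm=x_k^+-x_k^-,\qquad\varepsilon x_0^\pm=1.
\]
It is a $k$-cell when the entries above degree $k$ vanish, and we then write $x_k$ for $x_k^-=x_k^+$. The objects are therefore the vertices. The cell $\delta_j^\pm x$ is the $j$-cell which agrees with $x$ below degree $j$ and has entry $x_j^\pm$ in degree $j$. Composition is given by $u*_jv=u+v-\delta_j^+u$, so that entries above degree $j$ are added. The tables $\at g$ are cells, called \emph{atoms}.

\begin{thm}[Steiner {\cite[Section 5]{st}}]\label{steiner}
If $K$ is a Steiner complex, then every cell of $\nu K$ is an iterated composite of atoms.
\end{thm}

Call $u$ a \emph{factor} of $x$ if it can be reached from $x$ in finitely many steps, each replacing a composite by one of its two constituents. Sources and targets are factors. The \emph{weight} $w(x)$ is the sequence whose $k$th member is the sum of the coefficients of $x_k^-$. We order weights by comparing them in the highest degree where they differ.

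\begin{lemma}\label{factors}
Let $x$ be a cell of $\nu K$.
\begin{enumerate}
\item If $u\neq x$ is a factor of $x$, then $w(u)<w(x)$.
\item If $g$ is a term of an entry of $x$, then $\at g$ is a factor of $x$.
\item If $u$ is a factor of $x$, then $\delta_0^-x\leq\delta_0^-u\leq\delta_0^+u\leq\delta_0^+x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), it is enough to consider $x=u*_jv$ or $x=v*_ju$. Since $u\neq x$, the dimension $k$ of $v$ exceeds $j$. The weights of $u$ and $x$ agree above degree $k$, and that of $u$ is smaller in degree $k$.

For (2), let $k=\dim g$. Passing to $\delta_k^\pm x$, we may assume that $x$ is a $k$-cell. We use induction on an expression for $x$ given by Theorem \ref{steiner}. If $x$ is an atom, it is $\at g$. If $x=u*_jv$ with $j\geq k$, then $u=v=x$. If $x=u*_jv$ with $j<k$, then $u,v$ are $k$-cells and $x_k=u_k+v_k$, so $g$ is a term of one of them.

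For (3), the inequality $\delta_0^-x\leq\delta_0^+x$ holds for atoms, and hence for all cells. The other inequalities follow from this one.
\end{proof}

\section{Slices}

A hyperplane which misses the vertices of a polytope meets it in a polytope of one dimension less. This section gives the analogous construction for Steiner complexes, which will be our source of functors into objects of $\Theta$.

\begin{definition}
A \emph{cut} of a Steiner complex $K$ is a set $U$ of vertices which is upward closed for $<_0$. A cell $x$ \emph{crosses} $U$ if $\delta_0^-x\notin U$ and $\delta_0^+x\in U$. A basis element crosses $U$ if its atom does.
\end{definition}

By Lemma \ref{factors}, if a cell does not cross $U$, then no term of any of its entries does. In particular, the basis elements which do not cross $U$ span a subcomplex, and it contains all of the vertices. The \emph{slice} $K_U$ is the quotient by this subcomplex, with degrees lowered by one. Its basis consists of the elements crossing $U$, and we give each of its vertices augmentation $1$. Write $p_U:K_{k+1}\to(K_U)_k$ for the projection. For a $1$-chain $z$, the number $\varepsilon p_Uz$ is the sum of the coefficients of $\partial z$ at the vertices in $U$. This shows that $\varepsilon\partial=0$ in $K_U$.

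\begin{lemma}\label{slice}
The slice $K_U$ is a Steiner complex, with $j$th order induced by $<_{j+1}$. For vertices $a\notin U$ and $b\in U$, the projection gives a functor
\[
p_U:(\nu K)(a,b)\to\nu K_U.
\]
\end{lemma}
\begin{proof}
The projection simply deletes some basis elements, so it commutes with $\partial^\pm$ on chains of degree at least two. The atom of $g$ in $K_U$ therefore has entries $p_U\at g_{k+1}^\pm$. This gives the condition on the orders. For any cell $x$ which crosses $U$, we have $\varepsilon p_Ux_1^\pm=1$ because $\partial x_1^\pm=x_0^+-x_0^-$. This gives the condition on the augmentation, and it also shows that the chains $p_Ux_{k+1}^\pm$ form a cell of $\nu K_U$. Sources, targets, and composites are preserved by linearity.
\end{proof}

\begin{lemma}\label{mapsout}
Let $U_1\supseteq\cdots\supseteq U_m$ be cuts of $K$, and let $r_t:\nu K_{U_t}\to\theta_t$ be functors. There is a functor $r:\nu K\to[m](\theta_1,\ldots,\theta_m)$ which sends a vertex $a$ to the number of cuts $U_t$ containing it, and a cell $x$ of $(\nu K)(a,b)$ to
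\[
(r_tp_{U_t}x)_{r(a)<t\leq r(b)}.
\]
\end{lemma}
\begin{proof}
The indices $t$ in the formula are precisely those for which $x$ crosses $U_t$, so Lemma \ref{slice} gives functors on the homs. If $x*_0y$ crosses $U_t$, then exactly one of $x,y$ does. The entries of the other are killed by $p_{U_t}$, and so $r$ preserves $*_0$. Identities are preserved because the endomorphism $\omega$-categories of the target are terminal.
\end{proof}

Slices also give a short proof of the following familiar fact.

\begin{lemma}\label{zeroone}
Every coefficient in every entry of a cell of $\nu K$ is $0$ or $1$. In particular, $\nu K$ has finitely many cells.
\end{lemma}
\begin{proof}
We use induction on the degree $k$ of the entry, for all $K$ at once. The case $k=0$ is clear. If $g$ is a term of $x_k^\pm$ with $k\geq1$, let $U$ consist of the vertices strictly above $\delta_0^-\at g$. Then $g$ crosses $U$, and so $x$ does. The coefficient of $g$ is now a coefficient of $p_Ux$ in degree $k-1$.
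\end{proof}

\section{Factorizations}

In this section we describe the ways of writing a cell of $\nu K$ as a composite, first in one direction and then in two. For $m\geq1$, an \emph{$m$-fold $j$-factorization} of $c$ is an expression $c=u^1*_j\cdots*_ju^m$, in which identities are allowed. We also say that $c$ has a single $0$-fold $j$-factorization if it is a $j$-cell, and none otherwise.

For basis elements $g,h$ of dimension greater than $j$, write $g\lhd_jh$ if $\at g_j^+$ and $\at h_j^-$ have a common term. This implies $g<_jh$.

\begin{definition}
A cell $c$ is \emph{$j$-split} by a set $G$ of basis elements of dimension greater than $j$ if, for every $k>j$, the relation $\lhd_k$ is empty on $G$ and
\[
c_k^\pm=\sum_{g\in G}\at g_k^\pm.
\]
We then give $G$ the partial order generated by $\lhd_j$.
\end{definition}

We will use the following observation twice. Suppose that $H$ is a set of basis elements of dimension greater than $k$ on which $\lhd_k$ is empty, and that $x$ is a cell with $x_{k+1}^-=\sum_{g\in H}\at g_{k+1}^-$. Then there is a positive chain $z$, independent of the sign, such that
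\begin{equation}\label{remainder}
x_k^\pm=\sum_{g\in H}\at g_k^\pm+z.
\end{equation}
Indeed, the two sums have difference $x_k^+-x_k^-$ and have no common term.

\begin{lemma}\label{nonatom}
If $c$ is not an atom, then for some $j<\dim c$ it is $j$-split by a set which is not an antichain.
\end{lemma}
\begin{proof}
For $j=\dim c$, the cell $c$ is $j$-split by the empty set. Suppose that it is $j$-split by an antichain $G$. Apply \eqref{remainder} with $k=j$, and let $G'$ be $G$ together with the terms of $z$. By Lemma \ref{zeroone}, we have $c_k^\pm=\sum_{g\in G'}\at g_k^\pm$ for all $k\geq j$. If $j>0$, then $c$ is $(j-1)$-split by $G'$. If $j=0$, applying $\varepsilon$ shows that $G'$ has one element, so that $c$ is an atom. The descent must therefore reach a set which is not an antichain.
\end{proof}

\begin{proposition}\label{downsets}
Let $c$ be $j$-split by $G$. The $m$-fold $j$-factorizations of $c$ are in bijection with the chains
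\[
\varnothing=I_0\subseteq I_1\subseteq\cdots\subseteq I_m=G
\]
of downward closed subsets of $G$. Under this bijection, $u^t$ is $j$-split by $I_t\setminus I_{t-1}$.
\end{proposition}
\begin{proof}
The case $m=0$ is immediate. Given a factorization with $m\geq1$, we claim that there is a unique partition of $G$ into sets $G^t$ such that $u^t$ is $j$-split by $G^t$. Let $k>j$, and suppose that the elements of dimension greater than $k$ have been distributed so that the required formulas hold above degree $k$. Applying \eqref{remainder} to each $u^t$ gives positive chains $z^t$. Since the entries of the $u^t$ in degree $k$ add up to those of $c$, the sum of the $z^t$ is the sum of the $k$-dimensional elements of $G$. This distributes those elements, and the claim follows by downward induction.

For $I\subseteq G$, put
\[
c(I)=c_j^-+\sum_{g\in I}\bigl(\at g_j^+-\at g_j^-\bigr).
\]
This differs from $c_j^-$ by a boundary. Hence, when it is positive, it is the top entry of a $j$-cell agreeing with $c$ below degree $j$. Writing $I_t=G^1\cup\cdots\cup G^t$, the entries of $u^t$ in degree $j$ must be $c(I_{t-1})$ and $c(I_t)$, and its lower entries must be those of $c$. Conversely, these formulas produce a factorization from any partition for which all of the $c(I_t)$ are positive. It remains to prove that $c(I)$ is positive if and only if $I$ is downward closed.

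Let $e$ be a basis element of dimension $j$. Say that $g\in G$ \emph{produces} $e$ if $e$ is a term of $\at g_j^+$, and \emph{consumes} $e$ if $e$ is a term of $\at g_j^-$. Suppose that $I$ is downward closed. If no member of $I$ consumes $e$, then the coefficient of $e$ in $c(I)$ is nonnegative. Otherwise $I$ contains every producer of $e$, and the coefficient is at least that in $c(G)=c_j^+$. Thus $c(I)$ is positive.

Now suppose that $c(I)$ is positive, that $h\in I$ consumes $e$, and that $g\in G$ produces $e$. The set $I'=\{g'\in G:g'<_je\}$ is downward closed, and it contains every producer and no consumer of $e$. By Lemma \ref{zeroone}, the coefficient of $e$ in $c(I')$ is at most $1$. So $g$ is the only producer of $e$, and $e$ is not a term of $c_j^-$. Positivity of $c(I)$ then forces $g\in I$.
\end{proof}

\begin{proposition}\label{grid}
Let $i<j$ and $l,m\geq1$, and suppose that
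\[
c=a^1*_i\cdots*_ia^l=u^1*_j\cdots*_ju^m.
\]
There are unique cells $x^{st}$ such that $a^s=x^{s1}*_j\cdots*_jx^{sm}$ for all $s$ and $u^t=x^{1t}*_i\cdots*_ix^{lt}$ for all $t$.
\end{proposition}
\begin{proof}
Let $A^s$ be the set of basis elements of dimension greater than $i$ which occur in some cell having the same $i$-source and $i$-target as $a^s$. By passing to a source or target, a $k$-dimensional member of $A^s$ occurs in the top entry of a $k$-cell of this kind. The sets $A^s$ are disjoint. Otherwise we could substitute two such cells into the first expression for $c$ and obtain a coefficient of at least $2$, contrary to Lemma \ref{zeroone}.

Next, if $g\in A^s$ has dimension $k+1\geq i+2$, then the terms of $\partial g$ lie in $A^s$. To see this, take a $(k+1)$-cell $z$ as above containing $g$. It is $k$-split by the terms of $z_{k+1}$. Let $I$ be the set of those terms which precede $g$ in $<_k$. In the notation of the previous proof, $\partial g=z(I\cup\{g\})-z(I)$. Both chains on the right are top entries of $k$-cells with the same $i$-source and $i$-target as $a^s$.

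Let $A$ be the union of the $A^s$, and let $\pi^s$ be the projection onto the span of $A^s$. We have shown that, for chains of degree at least $i+2$ with terms in $A$, the boundary also has terms in $A$ and $\pi^s\partial=\partial\pi^s$. The entries of $c$ above degree $i$ have terms in $A$, and $\pi^s$ sends them to the entries of $a^s$.

The entries of $u^t$ above degree $i$ also have terms in $A$. Above degree $j$ they are bounded by those of $c$, and below degree $j$ they equal those of $c$. In degree $j$ they are obtained by adding to $c_j^-$ the boundaries of some of the chains $(u^{t'})_{j+1}^-$. The same description shows that $(u^t)_{i+1}^\pm-c_{i+1}^-$ is the boundary of a chain with terms in $A$. It follows that $\partial\pi^s(u^t)_{i+1}^\pm=\partial(a^s)_{i+1}^-$, and so
\[
(x^{st})_k^\pm=
\begin{cases}
\pi^s(u^t)_k^\pm & k>i,\\
(a^s)_k^\pm & k\leq i
\end{cases}
\]
defines a cell. The required equations hold entry by entry. In any solution, $x^{st}$ has the same $i$-source and $i$-target as $a^s$, so its entries above degree $i$ have terms in $A^s$. This forces the displayed formula.
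\end{proof}

\section{Homology}

We now compare a Steiner complex with the chains on a multisimplicial nerve of its $\omega$-category. From here on we use coefficients in $\F$, and write $\overline K=K\otimes\F$. An augmented complex is called \emph{acyclic} if its augmentation is a quasi-isomorphism to $\F$.

\begin{definition}
For an $\omega$-category $X$, let $N^0X$ be its set of objects. For $d\geq1$, the $d$-fold simplicial set $N^dX$ is given by
\[
(N^dX)_{k,\bullet}=\coprod_{a_0,\ldots,a_k}\ \prod_{t=1}^kN^{d-1}\bigl(X(a_{t-1},a_t)\bigr),
\]
with the simplicial operators in the first variable coming from $*_0$ and the identities. We write $C^dX$ for the total complex of unnormalized $\F$-chains on $N^dX$, with its usual augmentation.
\end{definition}

We number the directions $0,\ldots,d-1$. A multisimplex of multidegree $(k_0,\ldots,k_{d-1})$ with every $k_j\geq1$ is an array of $d$-cells in which neighbours in direction $j$ are composable under $*_j$. If $j$ is the first index with $k_j=0$, a multisimplex is such an array of $j$-cells in the first $j$ directions, and the operators in directions after $j$ act as the identity. In either case, composing the whole array gives a cell, its \emph{composite}.

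\begin{thm}\label{homology}
Let $K$ be a Steiner complex of dimension at most $d$. There is a quasi-isomorphism of augmented complexes $\kappa:C^d\nu K\to\overline K$.
\end{thm}
\begin{proof}
Let $\mathbf e_k$ be the multidegree consisting of $k$ ones followed by zeros. A multisimplex of this multidegree is a $k$-cell $x$, and we put $\kappa x=x_k$. On all other multidegrees, $\kappa$ is zero. For $x$ as above with $k\geq1$, we have $\kappa\partial x=x_{k-1}^-+x_{k-1}^+=\partial\kappa x$. Any other multisimplex with a face of multidegree $\mathbf e_k$ has its multidegree obtained by raising $\mathbf e_k$ in a direction $j\neq k$. If $j<k$, the relevant faces are $u$, $v$, and $u*_jv$, whose images sum to zero. If $j>k$, the two relevant faces are equal. Thus $\kappa$ is a chain map.

Filter $C^d\nu K$ by the weight of the composite, and filter $\overline K$ by giving $g$ the weight of $\at g$. The composite of a face is a factor of the original composite. By Lemmas \ref{factors} and \ref{zeroone}, these are finite filtrations by chain complexes, and $\kappa$ preserves them. The associated graded complex of $\overline K$ has zero differential. That of $C^d\nu K$ is a direct sum of complexes $D(c)$, where $D(c)$ is spanned by the multisimplices with composite $c$, and its differential retains only the faces with composite $c$. It is enough to prove that $D(c)$ has zero homology when $c$ is not an atom, and that the homology of $D(\at g)$ has as a basis the class of $\at g$ in multidegree $\mathbf e_{\dim g}$.

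Define $D_j(c)$ in the same way using only the composition $*_j$, so that its basis in degree $m$ consists of the $m$-fold $j$-factorizations of $c$. We claim that
\begin{equation}\label{tensor}
D(c)\cong D_0(c)\otimes\cdots\otimes D_{d-1}(c).
\end{equation}
An array with composite $c$ gives a $j$-factorization for each $j$, by composing in the other directions. When every $k_j\geq1$, any choice of these factorizations comes from a unique array. Indeed, if the first is $c=a^1*_0\cdots*_0a^l$, then Proposition \ref{grid} divides each of the others uniquely into factorizations of the $a^s$, and we continue with each $a^s$ in the remaining directions. Suppose instead that $j$ is the first index with $k_j=0$. Both sides then vanish in this multidegree unless $c$ is a $j$-cell. In that case all factors of $c$ are $j$-cells, and $c$ has exactly one $i$-factorization of each length for $i\geq j$. The same argument therefore applies in the first $j$ directions.

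This bijection respects the differentials. An inner face in direction $j$ acts by the corresponding face on the $j$-factorization, and leaves the other factorizations unchanged. An outer face in direction $j$ preserves the composite exactly when the discarded slab composes to a $j$-cell. The slab then consists of identities for $*_j$, so again the other factorizations are unchanged. This proves \eqref{tensor}.

Suppose that $c$ is $j$-split by $G$, and let $L$ be the poset of downward closed subsets of $G$. By Proposition \ref{downsets}, $D_j(c)$ is the chain complex of the nerve of $L$ relative to the union of the nerves of $L\setminus\{\varnothing\}$ and $L\setminus\{G\}$. If $G$ is empty, its homology is $\F$, generated by the $0$-fold factorization. If $G$ has one element, its homology is $\F$, generated by the $1$-fold factorization. An atom $\at g$ is $j$-split by $\{g\}$ for $j<\dim g$ and by $\varnothing$ otherwise, so \eqref{tensor} gives the assertion about atoms.

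If $c$ is not an atom, use Lemma \ref{nonatom} to choose $j$ so that $G$ is not an antichain. The set $M$ of minimal elements of $G$ belongs to $L\setminus\{\varnothing,G\}$, and the inclusions $I\supseteq I\cap M\subseteq M$ contract this poset. Each of $L$, $L\setminus\{\varnothing\}$, and $L\setminus\{G\}$ has a greatest or least element, so is also contractible. Thus $D_j(c)$ has zero homology, and so does $D(c)$.
\end{proof}

\section{Retracts}

This section contains the count described in the introduction. We construct a chain map out of $C^d\nu K$ whose top component can only be nonzero when $\theta$ is a retract of $\nu K$, and then show that it is nonzero on a polytope. We start with the target of this map.

For a finite nonempty set $S$, let $E(S)$ be the $\F$-vector space with basis $S$, and let $J(S)$ be the kernel of the augmentation which sums coefficients. Define augmented complexes $R_\theta(S)$ and $Q_\theta(S)$ by a simultaneous recursion. For $\theta=[m](\theta_1,\ldots,\theta_m)$, put
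\[
R_\theta(S)=Q_{\theta_1}(S)\otimes\cdots\otimes Q_{\theta_m}(S),
\]
which is $\F$ when $m=0$. For $\tau\in\Theta$, put
\[
Q_\tau(S)_0=E(S),\qquad Q_\tau(S)_{k+1}=J(S)\otimes R_\tau(S)_k.
\]
The differential of $Q_\tau(S)$ is $z\otimes y\mapsto\varepsilon(y)z$ in degree $1$ and is $1\otimes\partial$ in higher degrees. An inclusion $S\subseteq V$ induces inclusions of all of these complexes.

\begin{lemma}\label{support}
The complex $R_\theta(V)$ vanishes above degree $|\theta|$. In each degree $k<|\theta|$ it has a basis in which every element is assigned a nonempty subset of $V$, its support, in such a way that $R_\theta(S)_k$ is spanned by the basis elements with support contained in $S$.
\end{lemma}
\begin{proof}
By induction on $\theta$, the complex vanishes above degree $|\theta|$, each of its components is a direct sum of tensor products of copies of $E$ and $J$, and below degree $|\theta|$ every summand contains a copy of $E$. Single out one copy of $E$ in such a summand. We obtain a basis by choosing an element $v\in V$ in that copy, any element of $V$ in each other copy of $E$, and an element $u+v$ with $u\neq v$ in each copy of $J$. The support is the set of all elements of $V$ which were used.
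\end{proof}

We need two operations on chains. The first is the Alexander--Whitney diagonal
\[
\Delta_m:C^dX\to(C^dX)^{\otimes m},
\]
obtained by applying the usual formula in every direction at once, with $\Delta_0=\varepsilon$. It is a natural map of augmented complexes. It sends a multisimplex to a sum of tensors $y_1\otimes\cdots\otimes y_m$ of multisimplices, in which the last object of $y_t$ is the first object of $y_{t+1}$.

The second operation is defined for $d\geq1$ and a cut $U$ of $K$. It is the map
\[
\sigma_U:C^d\nu K\to C^{d-1}\nu K_U
\]
of degree $-1$ given as follows. A multisimplex with $k_0=1$ is a multisimplex of $N^{d-1}((\nu K)(a,b))$ for some $a,b$. If $a\notin U$ and $b\in U$, we apply $p_U$ to it. All other multisimplices are sent to zero.

We have $\sigma_U\partial=\partial\sigma_U$ in degrees at least two. For $k_0=1$, this holds because $p_U$ is a functor. For $k_0=2$, the faces in direction $0$ have the form $y$, $y'$, and $y*_0y'$. Either none of these crosses $U$, or exactly two do and have the same image under $p_U$. For other values of $k_0$, both sides are zero.

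\begin{proposition}\label{psi}
Let $K$ be a Steiner complex, let $\ell$ be a function from its basis to a finite nonempty set $V$, and let $|\theta|\leq d$. The formulas below define a map of augmented complexes
\[
\psi_\theta^K:C^d\nu K\to R_\theta(V).
\]
If $K'$ is a subcomplex whose basis is sent by $\ell$ into a nonempty set $S\subseteq V$, then $\psi_\theta^K$ sends $C^d\nu K'$ into $R_\theta(S)$.
\end{proposition}
\begin{proof}
We use recursion on $\theta$, for all $K$, $\ell$, and $d$ at once. Slices and subcomplexes are given the restriction of $\ell$. For $\theta=[m](\theta_1,\ldots,\theta_m)$, put
\[
\psi_\theta^K=(\chi_{\theta_1}^K\otimes\cdots\otimes\chi_{\theta_m}^K)\Delta_m,
\]
where $\chi_\tau^K:C^d\nu K\to Q_\tau(V)$ is defined as follows. Let $v_0<\cdots<v_h$ be the vertices of $K$, and let $W_i$ be the cut $\{v_i,\ldots,v_h\}$. On a vertex, $\chi_\tau^K(a)=\ell(a)$. In positive degrees,
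\begin{equation}\label{chi}
\chi_\tau^K(y)=\sum_{i=1}^h\bigl(\ell(v_{i-1})+\ell(v_i)\bigr)\otimes\psi_\tau^{K_{W_i}}(\sigma_{W_i}y).
\end{equation}
This commutes with $\partial$ in degrees at least two, since $\sigma_{W_i}$ and $\psi_\tau$ do. A multisimplex $y$ of degree $1$ either has $k_0=0$, in which case $\partial y$ and $\chi_\tau^K(y)$ both vanish, or is a $1$-cell $a\to b$. In the second case,
\[
\partial\chi_\tau^K(y)=\sum_{a<v_i\leq b}\bigl(\ell(v_{i-1})+\ell(v_i)\bigr)=\ell(a)+\ell(b)=\chi_\tau^K(\partial y).
\]
So $\chi_\tau^K$ and $\psi_\theta^K$ are maps of augmented complexes.

The map $\psi_\theta^{K'}$ takes values in $R_\theta(S)$ by construction, so for the last claim it is enough to show that $\psi_\theta^K$ restricts to $\psi_\theta^{K'}$. We prove this by the same induction, and it suffices to treat \eqref{chi}. Let $y\in C^d\nu K'$, and let $W_i'$ be the cut of $K'$ induced by $W_i$. Then $K'_{W_i'}$ is a subcomplex of $K_{W_i}$, so the second tensor factor in \eqref{chi} can be computed in $K'_{W_i'}$. It therefore depends only on $W_i'$, and it vanishes if $W_i'$ contains none or all of the vertices of $K'$. For consecutive vertices $v'<v''$ of $K'$, the cut between them is induced by exactly those $W_i$ with $v'<v_i\leq v''$. The corresponding first tensor factors sum to $\ell(v')+\ell(v'')$, and this gives the formula for $\chi_\tau^{K'}(y)$.
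\end{proof}

The next result says that the top component detects sections. The auxiliary functor $f$ is needed for the induction.

\begin{proposition}\label{detect}
In the situation of Proposition \ref{psi}, let $f:Y\to\nu K$ be a functor of $\omega$-categories. Suppose that $y\in C^dY$ has degree $|\theta|$ and that $\psi_\theta^K(fy)\neq0$. Then there are functors $s:\theta\to Y$ and $r:\nu K\to\theta$ with $rfs=1_\theta$.
\end{proposition}
\begin{proof}
We use induction on $\theta=[m](\theta_1,\ldots,\theta_m)$. If $m=0$, the hypothesis implies that $Y$ has an object, which is all that is needed. If $m\geq1$, some term $y_1\otimes\cdots\otimes y_m$ of $\Delta_my$ satisfies $\chi_{\theta_t}^K(fy_t)\neq0$ for every $t$. Let $a_{t-1}$ and $a_t$ be the first and last objects of $y_t$. The complex $Q_{\theta_t}(V)$ vanishes above degree $1+|\theta_t|$, and these bounds add up to $|\theta|$. Hence $y_t$ has degree exactly $1+|\theta_t|$.

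By \eqref{chi}, $y_t$ is a multisimplex of $N^{d-1}(Y(a_{t-1},a_t))$, where it has degree $|\theta_t|$, and there is a cut $U_t$ such that
\[
fa_{t-1}\notin U_t,\qquad fa_t\in U_t,\qquad\psi_{\theta_t}^{K_{U_t}}(p_{U_t}fy_t)\neq0.
\]
Apply the inductive hypothesis to $p_{U_t}f:Y(a_{t-1},a_t)\to\nu K_{U_t}$. We obtain functors
\[
s_t:\theta_t\to Y(a_{t-1},a_t),\qquad r_t:\nu K_{U_t}\to\theta_t
\]
with $r_tp_{U_t}fs_t=1$. The $a_t$ and $s_t$ define a functor $s:\theta\to Y$.

Any two cuts are nested, and $fa_t\in U_t\setminus U_{t+1}$ for $t<m$. Thus $U_1\supseteq\cdots\supseteq U_m$, and Lemma \ref{mapsout} gives a functor $r:\nu K\to\theta$ with $r(fa_t)=t$. The composite $rfs$ is the identity on objects and on each generating hom $\theta_t$, so it is the identity.
\end{proof}

\begin{thm}\label{retract}
Let $P$ be an oriented polytope, and let $\theta\in\Theta$ satisfy $|\theta|\leq\dim P$. Then $\theta$ is a retract of $\nu K(P)$. More generally, $\theta$ is a retract of $\nu K$ for every Steiner complex $K$ having $K(P)$ as a subcomplex.
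\end{thm}
\begin{proof}
Put $n=|\theta|$. The case $n=0$ is trivial, so let $n\geq1$. Replacing $P$ by a face, we may assume that $\dim P=n$. Write $V(F)$ for the set of vertices of a face $F$, and put $V=V(P)$. Choose $\ell(F)\in V(F)$ for each nonempty face $F$, and extend $\ell$ arbitrarily to the basis of $K$. Let $\psi=\psi_\theta^K$, with $d=n$. We will construct one chain map on either side of $\psi$ by the method of acyclic carriers.

For each face $F$, the complex $\overline{K(F)}$ is acyclic, and so $C^n\nu K(F)$ is acyclic by Theorem \ref{homology}. We may therefore choose, by induction on dimension, chains $\varphi(F)\in C^n\nu K(F)$ such that $\varphi(v)=v$ for vertices and $\partial\varphi(F)=\varphi(\partial F)$. This gives a map of augmented complexes
\[
\varphi:\overline{K(P)}\to C^n\nu K.
\]
By Proposition \ref{psi}, we have $\psi\varphi(F)\in R_\theta(V(F))$.

Next we define a map of augmented complexes $\gamma:R_\theta(V)\to\overline{K(P)}$ in degrees less than $n$. Let $y$ be one of the basis elements of Lemma \ref{support}, with support $S$. Since an intersection of faces is a face, there is a smallest face $F_S$ containing $S$. We choose $\gamma y\in\overline{K(F_S)}$ by induction on degree. In degree $0$, take any chain with the same augmentation as $y$. In positive degree, $\partial y$ is a sum of basis elements with support contained in $S$. So $\gamma\partial y$ is a reduced cycle in the acyclic complex $\overline{K(F_S)}$, and we can arrange that $\partial\gamma y=\gamma\partial y$. By construction, $\gamma$ sends $R_\theta(V(F))$ into $\overline{K(F)}$ in these degrees.

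It follows that $\gamma\psi\varphi(F)$ is a multiple of $F$ for every proper face $F$. In fact it equals $F$. For a vertex, this holds because augmentations are preserved. For a face of positive dimension, it holds by induction because $\partial F\neq0$. Consequently
\[
\gamma\partial\psi\varphi(P)=\gamma\psi\varphi(\partial P)=\partial P\neq0,
\]
and so $\psi\varphi(P)\neq0$. Now apply Proposition \ref{detect} with $f$ the identity of $\nu K$ and $y=\varphi(P)$.
\end{proof}

\begin{remark}
The bound $\dim P$ cannot be raised, as a globe of larger dimension is never a retract of $\nu K(P)$. Convexity entered only through the facts that the faces form a regular cell structure and that a nonempty intersection of faces is a face. The second fact cannot be dropped. The globes themselves come from regular cell structures on balls of every dimension, and $[2]$ is not a retract of any of them.
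\end{remark}

\section{Density}

We can now turn to weak higher categories. We first characterize the dense subcategories in general, and then apply the characterization to polytopes.

Fix $0\leq q\leq\infty$, and let $\Theta_q\subseteq\Theta$ consist of the objects of dimension at most $q$. Let $\cC_q$ be the $\infty$-category of $(\infty,q)$-categories, in the form of complete Segal presheaves of spaces on $\Theta_q$ \cite{re}. Everything below holds equally if completeness is omitted, which is the convention of \cite{gh}. The characterization uses only that $\cC_q$ is a reflective full subcategory of presheaves on $\Theta_q$ containing the representable and the constant presheaves.

\begin{definition}
A small full subcategory $\cA\subseteq\cC_q$ is \emph{dense} if the restricted Yoneda functor from $\cC_q$ to presheaves on $\cA$ is fully faithful. Equivalently, every object $X$ is canonically the colimit of $\cA_{/X}\to\cC_q$, which says that the identity of $\cC_q$ is a left Kan extension of its restriction to $\cA$.
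\end{definition}

\begin{lemma}\label{kan}
Let $\cA\subseteq\cB$ be small full subcategories of $\cC_q$. If $\cA$ is dense, then so is $\cB$. The converse holds if every object of $\cB$ is a retract of an object of $\cA$.
\end{lemma}
\begin{proof}
In both cases the inclusion of $\cB$ is a left Kan extension of its restriction to $\cA$. In the second case, this is because the comparison map at a retract is a retract of an equivalence. Both statements now follow from the transitivity of Kan extensions \cite[Proposition 4.3.2.8]{lu}.
\end{proof}

By a \emph{face} of $\theta\in\Theta$ we mean a morphism $\tau\to\theta$ in $\Theta$ which is injective on cells. The only isomorphisms in $\Theta$ are identities, and every morphism factors uniquely as a split epimorphism followed by a face \cite[Section 2]{be}. Let $\cP_\theta$ be the finite poset of proper faces of $\theta$. The next lemma reflects the fact that $\theta$ realizes to a ball of dimension $|\theta|$ \cite{be}, but it is quick to prove directly.

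\begin{lemma}\label{euler}
The nerve of $\cP_\theta$ has Euler characteristic $1-(-1)^{|\theta|}$. In particular, it is not contractible.
\end{lemma}
\begin{proof}
Let $X$ be a finite product of objects of $\Theta$. We claim that the sum of $(-1)^{|\tau|}$ over all injective functors $\tau\to X$ with $\tau\in\Theta$ is $1$. This is clear if $X$ is a point, and we use induction on the dimension of $X$. The objects of $X$ form a product of finite linear orders, and for $a<b$ the hom $X(a,b)$ is a product of the same kind and of smaller dimension. For $a<b<c$, composition is an isomorphism $X(a,b)\times X(b,c)\to X(a,c)$. An injective functor $[k](\tau_1,\ldots,\tau_k)\to X$ thus consists of a chain $a_0<\cdots<a_k$ and injective functors $\tau_t\to X(a_{t-1},a_t)$. By induction, each chain contributes $(-1)^k$. The total is the Euler characteristic of a poset with a least element, which is $1$.

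Now let $e(\tau)$ be $1$ minus the Euler characteristic of $\cP_\tau$. The poset of all faces of $\theta$ has a greatest element. Sorting its chains by their largest member shows that the sum of $e(\tau)$ over all faces $\tau\to\theta$ is $1$. By the claim, $(-1)^{|\tau|}$ satisfies the same recursion, and so $e(\theta)=(-1)^{|\theta|}$.
\end{proof}

\begin{thm}\label{criterion}
A small full subcategory $\cA\subseteq\cC_q$ is dense if and only if every object of $\Theta_q$ is a retract of an object of $\cA$.
\end{thm}
\begin{proof}
By Lemma \ref{kan}, we may assume that $\cA$ is closed under retracts. Since $\Theta_q$ is dense, the same lemma shows that $\cA$ is dense if it contains $\Theta_q$.

Conversely, suppose that $\cA$ is dense, and that $\theta\in\Theta_q$ has the fewest cells among the objects not in $\cA$. Let $\partial\theta$ be the subpresheaf of $\theta$ given by the union of its proper faces. Any morphism $\tau\to\theta$ which is not in $\partial\theta$ has a section. Such a morphism cannot factor through an object of $\cA$, as $\theta$ would then be a retract of that object. Hence every map $A\to\theta$ with $A\in\cA$ lands in $\partial\theta$. If $Z$ is the colimit of $\cA_{/\theta}$ taken in \emph{presheaves}, then $Z\to\theta$ also lands in $\partial\theta$.

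By minimality, every proper face of $\theta$ is an object of $\cA_{/\theta}$. We therefore have maps of presheaves over $\theta$,
\[
\operatorname*{colim}_{\tau\in\cP_\theta}\tau\longrightarrow Z\longrightarrow\partial\theta.
\]
Their composite is an equivalence. Indeed, its fibre over an element of $\partial\theta$ is the nerve of the poset of proper faces through which that element factors, and the image of the element is the least such face.

Let $\Pi$ be the left adjoint to the constant presheaf functor. It preserves colimits and sends representables to contractible spaces. Applying it to the display shows that the nerve of $\cP_\theta$ is a retract of $\Pi Z$. By density, $Z\to\theta$ is the reflection of $Z$ into $\cC_q$. Since the constant presheaves lie in $\cC_q$, the functor $\Pi$ inverts this map, so $\Pi Z$ is contractible. This contradicts Lemma \ref{euler}.
\end{proof}

For a Steiner complex $K$, the $\Theta$-nerve of $\nu K$ is a Segal presheaf. It is complete because the only invertible cells of $\nu K$ are identities, as follows from the addition of entries under composition. We may thus regard $\nu K$ as an object of $\cC_\infty$, and we do the same with an oriented polytope $P$ by taking $K=K(P)$.

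\begin{thm}\label{main}
A set of oriented polytopes spans a dense full subcategory of $(\infty,\infty)$-categories if and only if the dimensions of its members are unbounded. More generally, a set of $\omega$-categories $\nu K$ is dense whenever the Steiner complexes $K$ contain oriented polytopes of unbounded dimension as subcomplexes.
\end{thm}
\begin{proof}
If the dimensions are unbounded, then every object of $\Theta$ is a retract of a member of the set by Theorem \ref{retract}, and Theorem \ref{criterion} gives density. If the polytopes all have dimension less than $n$, then the $n$-dimensional globe is not a retract of any of them. By Theorem \ref{criterion}, they are not dense.
\end{proof}

\begin{corollary}
Every family of oriented polytopes in the sense of Gepner and Heine is dense in $(\infty,\infty)$-categories. In particular, the oriented orthoplexes are dense.
\end{corollary}
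\begin{proof}
By its definition in \cite{gh}, such a family contains, for each $n$, the $\omega$-category of a Steiner complex whose cells are the faces of an $n$-dimensional polytope. It is proved in \cite{gh} that the oriented orthoplexes have this form. Theorem \ref{main} applies.
\end{proof}

\begin{remark}
There is a version of Theorem \ref{main} in each finite dimension $q$. Discarding the cells of dimension greater than $q$ preserves retracts and fixes $\Theta_q$. The underlying $q$-categories of any set of oriented polytopes of unbounded dimension are therefore dense in $(\infty,q)$-categories. Theorem \ref{criterion} also describes $\Theta_q$ without reference to trees or globes: it is the smallest dense full subcategory of $\cC_q$ which is closed under retracts.
\end{remark}

\end{document}
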